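\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\erf}{\operatorname{erf}}

\title{Geodesics between two random phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We view two independent uniform binary trees, with $n$ labelled leaves and
i.i.d.\ edge lengths, as points of the Billera--Holmes--Vogtmann tree space.
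For lengths uniform on $[0,1]$, we prove that their geodesic goes through the
star tree with a probability tending to an explicit constant, close to $0.4247$,
and we obtain the limit law of their distance. For any square-integrable
lengths, the distance is asymptotically a deterministic fraction of the length
of the path through the star tree. This fraction undergoes a phase transition
as the lengths become more dispersed.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 3$ and $[n]=\{1,\ldots,n\}$. A \emph{cluster} is a set
$A\subset[n]$ with $2\le |A|\le n-1$, and a \emph{cherry} is a cluster of size
$2$. Two clusters \emph{cross} if they are neither disjoint nor nested.
Consider a binary tree whose leaves are labelled by $[n]$ and which is rooted
at an extra leaf $0$. Each of its $n-2$ interior edges separates a cluster from
$0$, and we identify the edge with this cluster. The families obtained in this
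way are the maximal families of non-crossing clusters.

The tree space $\T_n$, introduced in \cite{bhv}, is the set of nonnegative
vectors $x=(x_A)$, indexed by clusters, whose support contains no crossing
pair. The distance $d(x,y)$ is the infimum of the Euclidean lengths of the paths
from $x$ to $y$ in $\T_n$. This space is CAT(0), so geodesics are unique. Its
origin is the star tree. The \emph{cone path} goes straight from $x$ to the
origin and then straight to $y$. With $\|\cdot\|$ the Euclidean norm, we have:
\begin{equation}\label{eq:bounds}
\|x-y\|\le d(x,y)\le \|x\|+\|y\|.
\end{equation}
For trees with no common edge these bounds differ by a factor at most $\sqrt2$,
see \cite{agps}. Geodesics are described in \cite{owen} and computed in
polynomial time in \cite{op}. We refer to \cite{lnh} for the part played by the
origin and the other singular points in statistics.

To interpret a distance between two trees, one needs to know how it behaves when
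the trees are unrelated. This is known for the Robinson--Foulds distance
\cite{steel}; see also \cite{sp} for the path difference and quartet distances
and \cite{am} for subtree transfer distances. For the geodesic distance, we know
of no earlier result which locates the typical value between the two bounds in
\eqref{eq:bounds}, or which says whether the cone path is typically the geodesic.
These are the two questions studied here.

Let $T$ and $T'$ be independent uniform binary trees as above. Give their
interior edges independent lengths, distributed as a random variable $\ell\ge0$,
and call $X$ and $X'$ the resulting points of $\T_n$. We set:
\[
D_n=d(X,X'),\qquad L_n=\|X\|+\|X'\|,\qquad \Delta_n=L_n^2-D_n^2 .
\]
The geodesic is the cone path if and only if $\Delta_n=0$.

\subsection{Uniform edge lengths}

Let $\ell_0,\ell_1,\ldots$ be independent copies of $\ell$. Let $P_0$ be Poisson
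with mean $1/8$ and, for $k\ge1$, let $P_k$ be Poisson with mean $(k+1)/4$. We
define:
\begin{equation}\label{eq:Delta}
\Delta=\sum_{k\ge0}\sum_{i=1}^{P_k}\xi_{k,i},\qquad
\xi_{0,i}\overset{(d)}{=}(\ell_0+\ell_1)^2,\qquad
\xi_{k,i}\overset{(d)}{=}\Big(\ell_0-\sqrt{\ell_1^2+\cdots+\ell_k^2}\Big)_+^2,
\end{equation}
where all the $P_k$ and $\xi_{k,i}$ are independent. If $\ell$ is positive and
bounded, the number of non-zero terms is Poisson with finite mean:
\begin{equation}\label{eq:lambda}
\lambda=\frac18+\frac14\sum_{k\ge1}(k+1)\,
\P\big(\ell_0^2>\ell_1^2+\cdots+\ell_k^2\big).
\end{equation}

Our main result concerns uniform lengths. In this case $X$ is distributed
according to the normalized volume on the set of trees whose edges have length at
most $1$.

\begin{theo}\label{thm:main}
Assume that $\ell$ is uniform on $[0,1]$. Then $\Delta_n$ converges in
distribution to $\Delta$, and:
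\[
\lim_{n\to\infty}\P(\text{the geodesic from $X$ to $X'$ is the cone path})
=e^{-\lambda},
\]
with
\[
\lambda=\frac{e^{\pi/4}}{4}\Big(1+\erf\big(\sqrt\pi/2\big)\Big)-\frac18 .
\]
Moreover $D_n-2\sqrt{n/3}$ converges in distribution to a centered Gaussian
variable with variance $2/15$.
\end{theo}

Numerically, $\lambda\simeq0.8564$ and $e^{-\lambda}\simeq 0.4247$. The variable
$P_0$ counts the edges common to both trees, whose Poisson limit is due to Steel
\cite{steel}. The other terms in \eqref{eq:Delta} come from cherries of one tree
whose two leaves happen to be close in the other tree. Most of the proof
consists in showing that there is no other shortcut.

\subsection{General edge lengths}

\begin{theo}\label{thm:lln}
Assume that $0<\E[\ell^2]<\infty$ and set $w=\ell^2/\E[\ell^2]$. There is a
constant $\kappa(w)\in[2^{-1/2},1]$, depending only on the law of $w$, such that
$D_n/L_n\to\kappa(w)$ in probability. Equivalently,
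$D_n/\sqrt n\to2\kappa(w)\sqrt{\E[\ell^2]}$ in probability.
\end{theo}

The constant decreases as the lengths become more dispersed. We write
$w\le_{\rm cx}\tilde w$ if $\E[f(w)]\le\E[f(\tilde w)]$ for every convex $f$.

\begin{prop}\label{prop:kappa}
Let $w$ and $\tilde w$ be nonnegative with mean $1$.
\begin{enumerate}
\item[(i)] If $w\le_{\rm cx}\tilde w$, then $\kappa(w)\ge\kappa(\tilde w)$.
\item[(ii)] If $1/4\le w\le7/4$ a.s., then $\kappa(w)=1$.
\item[(iii)] If $\E[w;\,w>u]\ge4\sqrt{2\,\P(w>u)}>0$ for some $u$, then
$\kappa(w)<1$.
\item[(iv)] The infimum of $\kappa$ is $2^{-1/2}$.
\end{enumerate}
\end{prop}

For instance, (iii) applies as soon as
$\limsup_{u\to\infty}u^4\,\P(\ell>u)=\infty$.

\subsection{The phase transition}

Interpolating between equal lengths and a given law, we get the following
dichotomy.

\begin{theo}\label{thm:transition}
Let $w$ be nonnegative and bounded, with mean $1$. For $t\in[0,1]$, let $\ell^2$
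be distributed as $w_t=1-t+tw$. There exists $t_c\in(0,1]$ with the following
properties.
\begin{enumerate}
\item[(i)] If $t<t_c$, then $\Delta_n$ converges in distribution to $\Delta$. If
furthermore $\ell$ has no atom, then $\P(\Delta_n=0)\to e^{-\lambda}$, with
$\lambda$ given by \eqref{eq:lambda}.
\item[(ii)] If $t>t_c$, then $\kappa(w_t)<1$. In particular $\Delta_n$ is of order
$n$ and $\P(\Delta_n=0)\to0$.
\end{enumerate}
\end{theo}

\begin{rem}
Both cases occur. Take $w=101\,U^{100}$ with $U$ uniform on $[0,1]$, and consider
the event $\{U>0.98\}$. Since $1-0.98^{101}>0.86$ and $4\sqrt{0.04}=0.8$,
Proposition \ref{prop:kappa}(iii) gives $t_c<0.95$. As $\lambda$ stays bounded
for $t\le 0.95$, the limiting probability of the cone path jumps to $0$ at $t_c$.
\end{rem}

\begin{rem}
We have no closed formula for $t_c$, nor for $\kappa$ when it is less than $1$.
Theorem \ref{thm:lln} covers exponential and half-normal lengths, but our
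estimates do not decide whether $\kappa=1$ for these two laws.
\end{rem}

Section \ref{sec:cover} expresses the distance through vertex covers. Theorem
\ref{thm:lln} and Proposition \ref{prop:kappa} are proved in Section
\ref{sec:distance}, and Theorems \ref{thm:main} and \ref{thm:transition} in
Section \ref{sec:cone}. Both sections use a first moment estimate, Proposition
\ref{prop:gap}, whose proof is postponed to Section \ref{sec:gap}.

\section{Geodesics and vertex covers}\label{sec:cover}

Let $x,y\in\T_n$. A \emph{cover} is a pair $\cU\subset\supp x$,
$\cV\subset\supp y$ such that, whenever $A\in\supp x$ crosses $B\in\supp y$, we
have $A\in\cU$ or $B\in\cV$. Write $x^2(\cU)=\sum_{A\in\cU}x_A^2$ and, for $r>0$:
\[
m(r)=\min\big\{r^{-2}x^2(\cU)+y^2(\cV);\ (\cU,\cV)\text{ is a cover}\big\}.
\]
Notice that $m(r)\le\min(r^{-2}\|x\|^2,\|y\|^2)$. Covers of minimal weight are the
basis of the algorithm of Owen and Provan \cite{op}, and the next formula is an
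integrated form of their description of geodesics. We give a direct proof. Its
last step is the usual nesting argument for parametric minimum cuts, see
\cite{ggt}.

\begin{prop}\label{prop:formula}
For all $x,y\in\T_n$, we have:
\[
d(x,y)^2=\|x-y\|^2+\int_0^\infty m(r)\,dr.
\]
\end{prop}

\begin{proof}
The quantity $d(x,y)^2$ is the infimum of the energy $\int_0^1\|\gamma'\|^2$ over
Lipschitz paths $\gamma:[0,1]\to\T_n$ from $x$ to $y$. In this proof, $A$ ranges
over $\supp x\setminus\supp y$, $B$ over $\supp y\setminus\supp x$, and $C$ over
$\supp x\cap\supp y$. A cluster $C$ crosses no cluster of either support, so it
belongs to no minimizing cover.

Given $\gamma$, let $\tau_A\in(0,1]$ be the first zero of $\gamma_A$ and
$\sigma_B\in[0,1)$ the last zero of $\gamma_B$. If $A$ crosses $B$, then
$\gamma_B$ vanishes on $[0,\tau_A]$. Hence:
\begin{equation}\label{eq:order}
\tau_A\le\sigma_B\quad\text{whenever $A$ crosses $B$}.
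\end{equation}
By the Cauchy--Schwarz inequality, the energy of $\gamma$ is at least:
\begin{equation}\label{eq:energy}
\sum_A\frac{x_A^2}{\tau_A}+\sum_B\frac{y_B^2}{1-\sigma_B}+\sum_C(x_C-y_C)^2.
\end{equation}
Conversely, take any times satisfying \eqref{eq:order}. Shrink $A$ linearly on
$[0,\tau_A]$, grow $B$ linearly on $[\sigma_B,1]$, and interpolate $C$ linearly.
This path stays in $\T_n$ and has energy \eqref{eq:energy}.

For $t\in(0,1)$, condition \eqref{eq:order} makes $\cU_t=\{A;\,\tau_A<t\}$ and
$\cV_t=\{B;\,\sigma_B\ge t\}$ a cover, and \eqref{eq:energy} equals:
\[
\|x-y\|^2+\int_0^1\Big(\frac{x^2(\cU_t)}{t^2}+\frac{y^2(\cV_t)}{(1-t)^2}\Big)dt
=\|x-y\|^2+\int_0^\infty\big(r^{-2}x^2(\cU_t)+y^2(\cV_t)\big)\,dr,
\]
where $r=t/(1-t)$. This gives the lower bound for $d(x,y)^2$.

Now let $(\cU,\cV)$ and $(\cU',\cV')$ be minimizing covers for $r<r'$
respectively. The pairs $(\cU\cap\cU',\cV\cup\cV')$ and
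$(\cU\cup\cU',\cV\cap\cV')$ are also covers. Comparing with the first one at $r$
and with the second one at $r'$, we get:
\[
r^{-2}x^2(\cU\setminus\cU')\le y^2(\cV'\setminus\cV)\le r'^{-2}x^2(\cU\setminus\cU').
\]
Thus $\cU\subset\cU'$ and $\cV'\subset\cV$. Choose a minimizing cover
$(\cU_t,\cV_t)$ for each $r=t/(1-t)$. Set $\tau_A=\inf\{t;\,A\in\cU_t\}$ and
$\sigma_B=\sup\{t;\,B\in\cV_t\}$, with $\inf\emptyset=1$ and $\sup\emptyset=0$.
These times satisfy \eqref{eq:order}. Since $m$ is integrable, $\tau_A>0$ and
$\sigma_B<1$. The associated path has energy $\|x-y\|^2+\int_0^\infty m$.
\end{proof}

\section{The typical distance}\label{sec:distance}

By scaling, we assume in the proofs that $\E[\ell^2]=1$. Let $\cA$ and $\cB$ be
the sets of clusters of $T$ and $T'$. We call $w_A=X_A^2$ and $w'_B=(X'_B)^2$ the
\emph{weights}, and extend them additively to families of clusters. We set
$W=w(\cA)$ and $W'=w'(\cB)$.

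A pair $\cC\subset\cA$, $\cD\subset\cB$ is \emph{compatible} if no member of
$\cC$ crosses a member of $\cD$. Passing to complements, the function $m$
associated with $(X,X')$ is:
\begin{equation}\label{eq:mn}
m_n(r)=\min\big\{r^{-2}w(\cA\setminus\cC)+w'(\cB\setminus\cD);\
(\cC,\cD)\text{ is compatible}\big\}.
\end{equation}
We write w.h.p.\ for ``with probability tending to $1$ as $n\to\infty$''.

\subsection{Clusters of the uniform tree}

There are $t_n=(2n-3)!!$ trees. Pruning the subtree which carries a given cluster
of size $k$ leaves a tree with $n-k+1$ leaves, and this operation is bijective.
So the cluster belongs to $\cA$ with probability $p_{n,k}=t_kt_{n-k+1}/t_n$; see
for instance the proof of Proposition 2.1 in \cite{ad}. This probability is
invariant under $k\mapsto n-k+1$ and decreases for $k\le(n+1)/2$. Therefore:
\begin{equation}\label{eq:pnk}
p_{n,k}\le\frac1{2n-3}\quad(2\le k\le n-1),\qquad
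p_{n,k}\le\frac3{(2n-3)(2n-5)}\quad(3\le k\le n-2).
\end{equation}
For fixed $k$, the mean number $\binom nkp_{n,k}$ of clusters of size $k$ is
equivalent to $c_kn$, where:
\begin{equation}\label{eq:ck}
\sum_{k\ge2}c_kz^k=\big(1-\sqrt{1-z}\big)^2.
\end{equation}
In particular $c_2=1/4$, and $\varepsilon_K=\sum_{k>K}c_k$ tends to $0$.

The tree $T$ can be obtained by labelling uniformly the leaves of a uniform plane
binary tree, which we call its \emph{shape}. We use the law of large numbers for
fringe subtrees \cite{aldous,janson}: for each finite plane binary tree, the
number of vertices of the shape whose descendants form this tree, divided by $n$,
converges in probability to a constant. As the $c_k$ sum to $1$, it gives:
\begin{equation}\label{eq:tail}
n^{-1}\,|\{A\in\cA;\ |A|>K\}|\longrightarrow\varepsilon_K\quad\text{in probability}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:lln}}

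We use the following result of Elek and Lippner \cite{el}. If finite graphs with
uniformly bounded degrees converge in the local (Benjamini--Schramm) sense, then
the size of a maximum matching, divided by the number of vertices, converges.
Interleaving two sequences shows that the limit depends only on the local limit.
Passing to a.s.\ convergent subsequences extends the result to convergence in
probability. See \cite{as} for a related use of local convergence in a convex
load balancing problem.

\begin{lem}\label{lem:mu}
For each $r>0$, $m_n(r)/n$ converges in $L^1$ to a constant
$\mu(r)\le\min(1,r^{-2})$.
\end{lem}

\begin{proof}
Fix a large integer $K$ and discard the clusters of size larger than $K$. Replace
each remaining $A\in\cA$ by $\lfloor K\min(r^{-2}w_A,K)\rfloor$ copies, and each
remaining $B\in\cB$ by $\lfloor K\min(w'_B,K)\rfloor$ copies. Join the copies of
crossing clusters. This gives a bipartite graph $\Gamma_n$ with degrees at most
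$K^4$.

By K\H{o}nig's theorem, the size $\nu_n$ of a maximum matching of $\Gamma_n$ is
the minimal size of a vertex cover. A minimal cover takes all the copies of a
cluster or none. Changing the weights changes the minimal weight of a cover by at
most the total change, so \eqref{eq:tail} yields:
\begin{equation}\label{eq:approx}
\lim_{K\to\infty}\limsup_{n\to\infty}\,n^{-1}\,\E\big[|m_n(r)-\nu_n/K|\big]=0.
\end{equation}

Call \emph{pieces} of a tree the maximal sets among its singletons and its
clusters of size at most $K$. They form a partition of $[n]$. The type of a piece
is its shape together with the numbers of copies of its clusters, so there are
finitely many types. The number of pieces with a given shape is a finite linear
combination of fringe counts. Hence the number of pieces of each type, divided by
$n$, converges in probability to a constant.

Given the shapes and weights, the leaves of $T$ are matched with those of $T'$ by
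a uniform bijection. Explore this matching to a fixed depth from two pieces
chosen at random. Only boundedly many leaves are examined, and no piece is met
twice, except with probability $O(1/n)$. The two neighbourhoods thus converge to
independent copies of a branching process with size-biased types. By the second
moment method, the empirical law of the neighbourhoods converges in probability.

Crossing is determined by the leaves that pieces share. So $\Gamma_n$ converges
locally in probability to a deterministic law, and its number of vertices divided
by $n$ tends to a positive constant. It follows that the bounded sequence
$\nu_n/n$ converges in $L^1$ to a constant. We conclude with \eqref{eq:approx} and
the bound $m_n(r)\le\min(W',r^{-2}W)$.
\end{proof}

By \eqref{eq:pnk}, the mean number of common clusters is at most $1/2$. Hence
$\|X-X'\|^2/n\to2$ in probability, while $L_n^2/n\to4$. Since
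$\E[m_n(r)]\le n\min(1,r^{-2})$, dominated convergence shows that
$n^{-1}\int m_n$ converges in $L^1$ to $\int\mu$. Proposition \ref{prop:formula}
now gives Theorem \ref{thm:lln}, with:
\begin{equation}\label{eq:kappa}
4\kappa^2=2+\int_0^\infty\mu(r)\,dr\in[2,4].
\end{equation}

\subsection{Proof of Proposition \ref{prop:kappa}}

From \eqref{eq:mn}, we have
$\min(1,r^{-2})\mu(1)\le\mu(r)\le\max(1,r^{-2})\mu(1)$. With \eqref{eq:kappa},
this shows that $\kappa=1$ if and only if $\mu(1)=1$, that is:
\begin{equation}\label{eq:crit}
\kappa=1\iff
\frac1n\max_{(\cC,\cD)\text{ compatible}}\big(w(\cC)+w'(\cD)\big)\longrightarrow1
\quad\text{in probability}.
\end{equation}
The value $1$ is approached by the trivial pairs $(\cA,\emptyset)$ and
$(\emptyset,\cB)$. We say that $w$ satisfies the \emph{gap condition} if the pairs
far from these do strictly worse:
\begin{itemize}
\item[(G)] For every $\varepsilon>0$ there is $\delta>0$ such that, w.h.p., every
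compatible pair with $|\cC|\ge\varepsilon n$ and $|\cD|\ge\varepsilon n$ satisfies
$w(\cC)+w'(\cD)\le(1-\delta)n$.
\end{itemize}
For bounded $w$, condition (G) clearly implies \eqref{eq:crit}. The next result is
proved in Section \ref{sec:gap}.

\begin{prop}\label{prop:gap}
If $U$ is uniform on $[0,1]$, then $w=3U^2$ satisfies {\rm(G)}.
\end{prop}

(i) By Strassen's theorem \cite{strassen}, we can couple $w$ and $\tilde w$ so that
$\E[\tilde w\,|\,w]=w$. Do so independently for each cluster. As $m_n(r)$ is a
concave function of the weights, Jensen's inequality shows that $\mu(r)$ is no
larger for $\tilde w$ than for $w$. Then use \eqref{eq:kappa}.

(ii) Such a $w$ is dominated in the convex order by the uniform law on
$\{1/4,7/4\}$. This is the law of the conditional expectation of $3U^2$ given
whether $U\le1/2$. Hence $w\le_{\rm cx}3U^2$, and $\kappa(w)\ge\kappa(3U^2)=1$.

(iii) Let $\cD$ be the set of cherries of $T'$ with weight larger than $u$, let $R$
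be their union, and let $\cC$ be the set of clusters of $T$ disjoint from $R$. We
have $|R|/n\to\rho=\P(w>u)/2$ in probability, and $R$ is independent of $X$. By
\eqref{eq:ck}, $\E[w(\cC)]/n\to(1-\sqrt\rho)^2$. Therefore:
\[
\mu(1)\le2-(1-\sqrt\rho)^2-\tfrac14\,\E[w;\,w>u]\le1-\rho<1.
\]

(iv) Let $w$ equal $1/s$ with probability $s$, and $0$ otherwise. Form a cover with
the clusters of weight $0$, those of size larger than $K$, and the clusters of $T$
of size at most $K$ which meet a cluster of $T'$ of size at most $K$ and positive
weight. This gives $\mu(1)\le2\varepsilon_K+K^2s$. So $\mu(1)\to0$ as $s\to0$, and
$\int\mu\to0$ by dominated convergence.

\section{The cone path}\label{sec:cone}

Theorems \ref{thm:main} and \ref{thm:transition} will follow from the next
statement.

\begin{prop}\label{prop:cone}
Assume that $0<w\le\bar w$ a.s.\ for some constant $\bar w$, and that {\rm(G)}
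holds. Then $\Delta_n$ converges in distribution to $\Delta$. If $\ell$ has no
atom, then $\P(\Delta_n=0)\to e^{-\lambda}$.
\end{prop}

We keep these assumptions until the end of Section \ref{sec:proofcone}. As $w>0$,
we can choose $\theta$ with $\E[e^{-\theta w}]\le1/16$. With
$C_0=e^{4\bar w\theta}$, the sum of $q$ independent weights satisfies:
\begin{equation}\label{eq:light}
\P(w_1+\cdots+w_q\le4\bar wm)\le C_0^m\,16^{-q}.
\end{equation}

\subsection{Small families of clusters}

Let $\Pi$ be a partition of $\{0,\ldots,n\}$. A cluster is \emph{adapted} to $\Pi$
if it is a union of at least two blocks, and so is its complement in
$\{0,\ldots,n\}$.

\begin{lem}\label{lem:insert}
If $\Pi$ has $q+3$ blocks and $m\ge1$, the probability that $T'$ has at least $m$
clusters adapted to $\Pi$ is at most $\binom qm\big((q+2)/n\big)^m$.
\end{lem}

\begin{proof}
View $T'$ as an unrooted tree with $n+1$ leaves. It can be grown by grafting the
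leaves one at a time, in any prescribed order, on a uniformly chosen edge
\cite{remy}. We start with one representative of each block, which gives a tree
with $q$ interior edges. A family of $m$ adapted clusters induces $m$ distinct
interior edges of this tree and is determined by them. Fix one of these
$\binom qm$ choices.

Suppose that the current tree has $j$ leaves and still displays the $m$ splits.
The corresponding edges divide its $j-2$ interior vertices into $m+1$ non-empty
connected regions. To preserve the splits, the next leaf must be grafted on an
edge incident with the region to which the representative of its block is
attached. A region with $v$ vertices is incident with $2v+1$ edges, and
$v\le j-2-m$. As there are $2j-3$ edges, this step succeeds with probability at
most $1-2m/(2j-3)$. Finally:
\[
\prod_{j=q+3}^{n}\Big(1-\frac{2m}{2j-3}\Big)
\le\Big(\frac{q+3/2}{n-1/2}\Big)^m\le\Big(\frac{q+2}{n}\Big)^m.\qedhere
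\]
\end{proof}

For a cluster $B$, let $N(B)$ be the set of clusters of $T$ which cross $B$. For a
family $\cD$, set $N(\cD)=\bigcup_{B\in\cD}N(B)$. We say that $\cD$ is
\emph{connected} if the bipartite graph of crossings between $\cD$ and $N(\cD)$ is
connected.

\begin{lem}\label{lem:small}
There is $\varepsilon>0$ such that, w.h.p., every connected $\cD\subset\cB$ with
$1\le|\cD|\le\varepsilon n$ and $w(N(\cD))\le4\bar w|\cD|$ consists of a single
cherry.
\end{lem}

\begin{proof}
Consider a connected set of $q\ge1$ interior edges of $T$. Removing its $q+1$
vertices divides the leaves $0,\ldots,n$ into $q+3$ blocks. There are at most
$n4^{q+1}$ such sets, since each one is a binary tree with $q+1$ vertices hanging
from some vertex of $T$.

Let $B\notin\cA$ be a cluster, so that $N(B)\ne\emptyset$. Colour the leaves
according to whether they belong to $B$. An edge of $T$ is outside $N(B)$ exactly
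when one of its two sides is monochromatic, and no edge on such a side is in
$N(B)$. It follows that $N(B)$ is a connected set of edges whose blocks are
monochromatic. As $B\notin\cA$, each colour occupies at least two blocks. Hence,
if $\cD$ is connected and $N(\cD)\neq\emptyset$, then $N(\cD)$ is a connected set
of edges and every member of $\cD$ is adapted to its partition.

If $\cD$ is connected and $m=|\cD|\ge2$, then $N(\cD)\ne\emptyset$. We use the
independence of $X$ and $T'$, \eqref{eq:light} and Lemma \ref{lem:insert}. The
probability that some such family meets the conditions of the lemma is at most:
\[
\sum_{2\le m\le\varepsilon n}\ \sum_{q\ge1}
n4^{q+1}\,C_0^m16^{-q}\,2^q\Big(\frac{q+2}n\Big)^m
\le Cn\sum_{2\le m\le\varepsilon n}\Big(\frac{C_0m}n\Big)^m,
\]
where we used $(q+2)^m\le m^me^{(q+2)/2}$ and $e^{1/2}<2$. For
$\varepsilon=1/(2C_0)$, the last summand is at most $4(C_0m/n)^22^{-m}$, so the
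bound is $O(1/n)$.

It remains to treat $\cD=\{B\}$. Call a cluster $B$ a candidate if
$w(N(B))\le4\bar w$; this depends on $X$ only. The mean number of candidates is at
most:
\[
n+\sum_{q\ge1}n4^{q+1}\,2^{q+3}\,C_016^{-q}=O(n).
\]
By \eqref{eq:pnk}, w.h.p.\ no candidate with $3\le|B|\le n-2$ belongs to $\cB$. If
$B=[n]\setminus\{i\}$, then $N(B)$ consists of the clusters containing $i$, and at
most $2^{q+1}$ leaves lie in exactly $q$ clusters. So the mean number of candidates
of size $n-1$ is $O(1)$, and w.h.p.\ none of them belongs to $\cB$.
\end{proof}

In particular, w.h.p.\ all the common clusters are cherries.

\subsection{Close pairs of leaves}

For a pair of leaves $e\subset[n]$, let $k(e)$ and $k'(e)$ be the numbers of
interior edges on the path joining them in $T$ and in $T'$. Thus $k(e)=|N(e)|$,
and $k(e)=0$ if and only if $e$ is a cherry of $T$. Let $Z_{k,l}$ be the number of
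pairs with $k(e)=k$ and $k'(e)=l$.

\begin{lem}\label{lem:poisson}
The variables $Z_{k,l}$ converge, in the sense of finite-dimensional
distributions, to independent Poisson variables with means $(k+1)(l+1)/8$.
Moreover, for each $k_0$, w.h.p.\ no two distinct pairs with $k(e),k'(e)\le k_0$
lie within distance $k_0$ of each other in either tree.
\end{lem}

\begin{proof}
A path with $k$ interior edges carries a sequence of $k+1$ rooted trees on the
other $n-1$ leaves. With $f(z)=1-\sqrt{1-2z}=\sum t_jz^j/j!$, we get for a fixed
pair:
\[
\P(k(e)=k)=\frac{(n-1)!\,[z^{n-1}]f(z)^{k+1}}{t_n}
\sim(k+1)\frac{t_{n-1}}{t_n}\sim\frac{k+1}{2n}.
\]
Let $e_k$ be the number of pairs with $k(e)=k$, so that $\E[e_k]/n\to(k+1)/4$.
Each vertex is the last common ancestor of boundedly many such pairs. The pairs
whose last common ancestor has at most $K$ leaves below it are counted by fringe
subtrees, and the others are controlled by \eqref{eq:tail}. Hence
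$e_k/n\to(k+1)/4$ in probability.

We condition on the two shapes and compute joint factorial moments. The uniform
bijection maps $s$ given disjoint pairs of $T$, in order, to $s$ given disjoint
pairs of $T'$ with probability $2^s(n-2s)!/n!$. A connected union of overlapping
close pairs, with $v\ge3$ leaves, has $O(n)$ positions in each tree and is matched
with probability $O(n^{-v})$. Overlapping pairs are thus negligible. The factorial
moments converge to those of independent Poisson variables with means
$2\cdot\frac{k+1}4\cdot\frac{l+1}4$.

Finally, there are $O(n)$ ways to choose two distinct close pairs near each other
in one tree. Both are close pairs in the other tree with probability $O(n^{-2})$.
\end{proof}

A leaf belongs to at most $2^{k+1}$ pairs with $k(e)=k$. So \eqref{eq:pnk} and
\eqref{eq:light} give, uniformly in $n$:
\begin{equation}\label{eq:far}
\E\Big[\big|\{B\in\cB;\ |B|=2,\ |N(B)|=k,\ w(N(B))\le4\bar w\}\big|\Big]\le C\,8^{-k}.
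\end{equation}

\subsection{Proof of Proposition \ref{prop:cone}}\label{sec:proofcone}

Set $r_0=\|X\|/\|X'\|$, which tends to $1$ in probability. We define:
\begin{align*}
G(r)&=W'-m_n(r)=\max_{(\cC,\cD)\text{ compatible}}
\big(w'(\cD)-r^{-2}w(\cA\setminus\cC)\big),\\
g(r)&=\sum_{B\in\cB,\ |B|=2}\big(w'_B-r^{-2}w(N(B))\big)_+ .
\end{align*}
Let $G'$ and $g'$ be defined in the same way with $X$ and $X'$ exchanged. These
four functions are nonnegative, continuous and non-decreasing. By
\eqref{eq:far}, $g(2)$ and $g'(2)$ are tight.

Split the integral in Proposition \ref{prop:formula} at $r_0$, and change $r$ into
$1/r$ in the second part. As $2\|X\|\|X'\|=r_0W'+W/r_0$, we obtain:
\begin{equation}\label{eq:deficit}
\Delta_n=2\langle X,X'\rangle+\int_0^{r_0}G(r)\,dr+\int_0^{1/r_0}G'(r)\,dr.
\end{equation}

We claim that w.h.p., for all $r\le r_0$:
\begin{equation}\label{eq:claim}
g(r)\le G(r)\le\max\Big(g(r),\
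\big(W'-r^{-2}W+r^{-2}g'(1/r)\big)\mathbf 1_{\{r\ge1/2\}}\Big).
\end{equation}
For the lower bound, let $\cD$ be the set of cherries which contribute to $g(r)$
and take $\cC=\cA\setminus N(\cD)$. For the upper bound, take $\varepsilon$ as in
Lemma \ref{lem:small}, with also $\bar w\varepsilon\le1/2$. We may assume that
this lemma holds for both trees, that $r_0\le2$, and that $W$ and $W'$ are within
$n^{2/3}$ of $n$. Let $(\cC,\cD)$ be compatible and set
$\gamma=w'(\cD)-r^{-2}w(\cA\setminus\cC)$. There are three cases.
\begin{itemize}
\item If $|\cC|\ge\varepsilon n$ and $|\cD|\ge\varepsilon n$, then (G) gives
$\gamma\le w'(\cD)+r_0^{-2}w(\cC)-W'<0$.
\item If $|\cD|<\varepsilon n$, then $\gamma\le w'(\cD)-r^{-2}w(N(\cD))$, and the
right-hand side is additive over the connected components of $\cD$. Since $r\le2$,
Lemma \ref{lem:small} shows that a component with a positive contribution is a
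single cherry. Hence $\gamma\le g(r)$.
\item If $|\cC|<\varepsilon n$ and $r<1/2$, then
$\gamma\le W'-4(W-\bar w\varepsilon n)<0$. If $|\cC|<\varepsilon n$ and $r\ge1/2$,
we write $\gamma=W'-r^{-2}W+r^{-2}\big(w(\cC)-r^2w'(\cB\setminus\cD)\big)$. The
previous case, with the trees exchanged, bounds the last bracket by $g'(1/r)$.
\end{itemize}
This proves \eqref{eq:claim}.

For $r\le r_0\le2$, we have $r^{-2}W-W'\ge W'(r_0-r)$. So the second term in the
maximum is at most $4g'(2)$, and it is positive only if $r_0-r\le4g'(2)/W'$. We
deduce that $\int_0^{r_0}G-\int_0^1g\to0$ in probability, and likewise for $G'$.

For $y>0$ and $z\ge0$, we have $\int_0^1(y^2-z^2/r^2)_+\,dr=(y-z)_+^2$. Inserting
this in \eqref{eq:deficit}, we see that, up to an error which tends to $0$ in
probability, $\Delta_n$ is a sum of three kinds of terms:
\begin{itemize}
\item $(X_A+X'_A)^2$, for each common cherry $A$;
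\item $\big(X'_B-w(N(B))^{1/2}\big)_+^2$, for each cherry $B$ of $T'$ which is not
in $\cA$;
\item the symmetric term, for each cherry of $T$ which is not in $\cB$.
\end{itemize}
By \eqref{eq:far}, the cherries which cross more than $k_0$ clusters contribute
nothing, except with probability $O(8^{-k_0})$. By Lemma \ref{lem:poisson}, the
other terms involve w.h.p.\ disjoint sets of edges, hence independent lengths.
Their numbers $Z_{0,0}$ and $Z_{k,0}+Z_{0,k}$ converge jointly to $P_0$ and $P_k$.
Letting $k_0\to\infty$, we get the convergence of $\Delta_n$ to $\Delta$.

We turn to the event $\{\Delta_n=0\}$. By \eqref{eq:deficit}, it occurs if and only
if there is no common cluster and $G(r_0)=G'(1/r_0)=0$. Apply \eqref{eq:claim} at
$r=r_0$, where $W'-r^{-2}W=0$, together with its symmetric version. Recall also
that w.h.p.\ common clusters are cherries, and that a common cherry makes $g$
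positive. Thus, outside an event of probability tending to $0$:
\[
\Delta_n=0\iff g(r_0)=g'(1/r_0)=0.
\]
For fixed $s\in(0,2]$, Lemma \ref{lem:poisson} and \eqref{eq:far} give
$\P(g(s)=g'(s)=0)\to e^{-\lambda(s)}$. Here $\lambda(s)$ is defined as in
\eqref{eq:lambda}, with $\ell_0$ replaced by $s\ell_0$. If $\ell$ has no atom, then
$\lambda(\cdot)$ is continuous at $1$, by \eqref{eq:light} and dominated
convergence. Since $r_0\to1$ and $g$, $g'$ are monotone, we conclude that
$\P(\Delta_n=0)\to e^{-\lambda}$.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:transition}}

For uniform lengths, Propositions \ref{prop:gap} and \ref{prop:cone} apply. Let
$v_k=(\sqrt\pi/2)^k/\Gamma(1+k/2)$ be the volume of the positive part of the unit
ball in dimension $k$. Then:
\[
\P\big(\ell_0^2>\ell_1^2+\cdots+\ell_k^2\big)=\int_0^1v_ku^k\,du=\frac{v_k}{k+1}.
\]
The value of $\lambda$ follows from
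$\sum_{k\ge0}z^k/\Gamma(1+k/2)=e^{z^2}(1+\erf z)$. Next,
$L_n-D_n=\Delta_n/(L_n+D_n)$ tends to $0$ in probability. As $\ell^2$ has mean
$1/3$ and variance $4/45$, the central limit theorem shows that
$\|X\|-\sqrt{n/3}$ is asymptotically centered Gaussian with variance $1/15$. This
proves Theorem \ref{thm:main}.

We now prove Theorem \ref{thm:transition}. We have $w_t\le_{\rm cx}w_{t'}$ for
$t\le t'$, so $t\mapsto\kappa(w_t)$ is non-increasing. Set
$t_c=\sup\{t;\ \kappa(w_t)=1\}$. Proposition \ref{prop:kappa}(ii) gives $t_c>0$,
and assertion (ii) follows from Theorem \ref{thm:lln}. For (i), we only have to
check that $w_t$ satisfies (G) when $t<t_c$.

First, constant weights satisfy (G). Indeed, let $\delta$ be associated with
$\varepsilon$ in Proposition \ref{prop:gap}. Suppose that there is a compatible pair
with $|\cC|,|\cD|\ge\varepsilon n$ and $|\cC|+|\cD|>(1-\delta/2)n$, and choose it as
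a function of $(T,T')$. For independent weights distributed as $3U^2$, Chebyshev's
inequality shows that its weight exceeds $(1-\delta)n$ with conditional probability
$1-O(1/n)$. So w.h.p.\ there is no such pair.

Now pick $t'\in(t,t_c)$ and write $w_t=1-s+sw_{t'}$, with $s=t/t'<1$. Apply
\eqref{eq:crit} to $w_{t'}$. W.h.p., every compatible pair with
$|\cC|,|\cD|\ge\varepsilon n$ has weight at most
$(1-s)(1-\delta/2)n+sn+o(n)$. This is (G), and Proposition \ref{prop:cone} applies.

\section{Proof of Proposition \ref{prop:gap}}\label{sec:gap}

Fix $\varepsilon\in(0,1)$, and let $\delta>0$ be a constant to be chosen at the end.
We first reduce the problem to families with disjoint unions, and then count these
families with generating functions.

Let $\cE$ be a family of pairwise disjoint clusters of $T'$, with union $R$. We
write $\cD_\cE$ for the set of clusters of $T'$ contained in a member of $\cE$, and
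$\cC_R$ for the set of clusters of $T$ disjoint from $R$. We call $\cE$
\emph{heavy} if:
\[
\varepsilon n/2\le|R|\le n/2\qquad\text{and}\qquad
w(\cC_R)+w'(\cD_\cE)\ge(1-2\delta)n.
\]

\begin{lem}\label{lem:reduce}
If w.h.p.\ there is no heavy family, then the property in {\rm(G)} holds for
$\varepsilon$ and $\delta$.
\end{lem}

\begin{proof}
Set $\rho=\min(\delta/6,\varepsilon/2)$ and choose $K$ with $\varepsilon_K<\rho$. Call
a cluster of either tree \emph{bad} if its size exceeds $K$, or if it shares at least
two leaves with a cluster of the other tree and both have size at most $K$.

In each tree, at most $Kn$ pairs of leaves lie in a common cluster of size at most
$K$. So the mean number of pairs with this property in both trees is bounded, and
each of them lies in at most $K$ such clusters per tree. With \eqref{eq:tail}, we see
that w.h.p.\ each tree has at most $\rho n$ bad clusters.

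Let $(\cC,\cD)$ be compatible, with $|\cC|,|\cD|\ge\varepsilon n$ and weight larger
than $(1-\delta)n$. Deleting the bad clusters costs at most $6\rho n\le\delta n$. No
remaining member of $\cC$ is nested with a remaining member of $\cD$, so the two
families have disjoint unions. Each union has at least $\varepsilon n/2$ elements,
since a non-crossing family of $j$ clusters covers more than $j$ leaves. One of the
unions has at most $n/2$ elements. If it is that of $\cD$, the maximal members of
$\cD$ form a heavy family. The other case is symmetric.
\end{proof}

Let $a,b,a',b'>0$ and $1\le k\le n/2$. For a fixed set $R$ of size $k$, we define:
\[
h_k=\E\Big[a^{|\cC_R|}\,b^{\,n-2-|\cC_R|}\Big],\qquad
h'_k=\E\Big[\sum_{\cE}(a')^{|\cD_\cE|}\,(b')^{\,n-2-|\cD_\cE|}\Big],
\]
where the sum is over the families $\cE$ whose union has size $k$.

\begin{lem}\label{lem:gf}
Let $p,q>0$ with $bp<1$, and assume that the following numbers are positive:
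\begin{equation}\label{eq:xy}
x=p(2-ap),\qquad y=\frac{(1-bp)^2}{b},\qquad
x'=\frac1{b'}-a'q^2,\qquad y'=q(2-a'q).
\end{equation}
Then, for a constant $C$ depending only on $b$ and $b'$, we have:
\[
\binom nk\,h_k\le Cn^{3/2}\,x^{-(n-k)}y^{-k},\qquad
h'_k\le Cn^{3/2}\,(x')^{-(n-k)}(y')^{-k}.
\]
\end{lem}

\begin{proof}
Consider all plane binary trees with a set of marked leaves. Give weight $y/4$ to a
marked leaf and $x/4$ to an unmarked one. Give weight $b$ to an interior vertex with
a marked leaf below it, and weight $a$ to the other interior vertices. Let $S$ and
$M$ be the total weights of the trees without and with a marked leaf. They form the
least nonnegative solution of:
\[
S=\frac x4+aS^2,\qquad M=\frac y4+b\,(M^2+2MS).
\]
The pair $\big(p/2,(1-bp)/(2b)\big)$ is a solution, so $M\le1/(2b)$. There are at
least $c\,4^nn^{-3/2}$ plane binary trees with $n$ leaves. Keeping only the trees with
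$n$ leaves, $k$ of which are marked, we get:
\[
c\,4^nn^{-3/2}\binom nk\,b\,h_k\,(x/4)^{n-k}(y/4)^k\le M,
\]
where the factor $b$ accounts for the top vertex. This is the first bound.

For the second one, give weight $y'/4$ to the leaves covered by $\cE$ and $x'/4$ to
the other leaves. Give weight $a'$ to the vertices of $\cD_\cE$ and $b'$ to the other
interior vertices. The total weight $Q$ of the fully covered trees is the least
nonnegative solution of $Q=y'/4+a'Q^2$, so $Q\le q/2$. The subtrees formed by members
of $\cE$ have at least two leaves, hence total weight $a'Q^2$. The total weight of all
configurations is therefore at most the least nonnegative solution of:
\[
O=\frac{x'}4+\frac{a'q^2}4+b'O^2=\frac1{4b'}+b'O^2,
\]
which is $1/(2b')$. We conclude as before.
\end{proof}

Set $\phi(j)=\E[e^{jU^2}]=\sum_{i\ge0}j^i/(i!\,(2i+1))$. We use the following upper
bounds $\bar\phi(j)\ge\phi(j)$:
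\[
\begin{array}{c|ccccccc}
j&-3&-2&-1&0&1&2&3\\ \hline
\bar\phi(j)&0.505&0.599&0.747&1&1.463&2.365&4.223
\end{array}
\]
Let $j,j'\in\{0,1,2,3\}$, and take:
\[
a=\bar\phi(j),\qquad b=\bar\phi(j-3),\qquad a'=\bar\phi(j'),\qquad b'=\bar\phi(j'-3).
\]
The event $\Omega_n=\{|W-n|\le\delta n,\ |W'-n|\le\delta n\}$ holds w.h.p. On this
event, a heavy family satisfies:
\begin{multline*}
\frac j3\,w(\cC_R)+\frac{j-3}3\,w(\cA\setminus\cC_R)
+\frac{j'}3\,w'(\cD_\cE)+\frac{j'-3}3\,w'(\cB\setminus\cD_\cE)\\
=w(\cC_R)+w'(\cD_\cE)+\frac{j-3}3\,W+\frac{j'-3}3\,W'
\ \ge\ \frac{j+j'-3}3\,n-4\delta n.
\end{multline*}
Take exponentials, sum over $\cE$, and integrate first over the weights and then over
the trees. The probability that $\Omega_n$ holds and that some heavy family has
$|R|=k$ is at most $e^{-(j+j'-3)n/3+4\delta n}\,h_kh'_k$.

Write $k=\beta n$ and recall that
$\binom nk\ge\beta^{-k}(1-\beta)^{-(n-k)}/(n+1)$. By Lemma \ref{lem:gf}, the above
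probability is at most:
\begin{equation}\label{eq:first}
Cn^4\,e^{n(F(\beta)+4\delta)},\qquad\text{with}\qquad
F(\beta)=(1-\beta)\log\frac{1-\beta}{\theta_0}+\beta\log\frac\beta{\theta_1},
\end{equation}
where $\theta_0=e^{(j+j'-3)/3}\,xx'$ and $\theta_1=e^{(j+j'-3)/3}\,yy'$. It remains to
choose $j,j',p,q$, depending on $\beta$, so that $F(\beta)$ is negative.

For $\beta\le0.09$, take $(j,j')=(0,3)$, $p=1$ and $q=\sqrt{\beta/4.223}$. Then
$\theta_0=1-\beta$ and:
\[
\theta_1=\frac{0.495^2}{0.505}\Big(\frac2{\sqrt{4.223\,\beta}}-1\Big)\beta\ \ge\ 1.08\,\beta.
\]
Hence $F(\beta)\le-\beta\log1.08$.

For fixed parameters, $F$ is convex in $\beta$, so it is enough to bound it at the
endpoints of an interval. Two choices cover the remaining range. In the table below,
$\theta_0$ and $\theta_1$ are computed from \eqref{eq:xy} and rounded down, and the
last two columns give upper bounds for $F$ at the two endpoints.
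\[
\begin{array}{c|c|cc|cc|cc}
\beta&(j,j')&p&q&\theta_0&\theta_1&\text{left}&\text{right}\\ \hline
{[0.09,\,0.27]}&(1,3)&0.60&0.12&0.882&0.171&-0.029&-0.014\\
{[0.27,\,0.50]}&(2,2)&0.32&0.28&0.640&0.405&-0.013&-0.018
\end{array}
\]

With these choices, $F(\beta)\le-c$ for all $\beta\in[\varepsilon/2,1/2]$, where
$c=\min\big(0.013,\ \frac\varepsilon2\log1.08\big)$. Take $\delta=c/8$ and sum
\eqref{eq:first} over $k$. We find that w.h.p.\ there is no heavy family, and Lemma
\ref{lem:reduce} completes the proof.

\end{document}
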